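\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\den}{den}

\title{A short proof of the Fang--Lim--Tan splitting criterion for Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Lim and Tan determined when the canonical map
$\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ of Weyl modules for
$\GL_N$ splits over $\Z_{(p)}$, assuming $N\ge|\lambda|+|\mu|$. We read both
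directions of their criterion off one formula, obtained by grouping a sum by
cosets. The proof needs only $N\ge\ell(\lambda)+\ell(\mu)$. We also give short
proofs of their theorems on Jantzen filtrations, seminormal denominators and
two-row partitions. Finally we evaluate the criterion for arbitrary $\lambda$
when $\mu$ has one row.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\vdash n$ and $\mu\vdash m$ have $\ell(\lambda)$ and $\ell(\mu)$
rows, and put $\nu=\lambda+\mu$ and $r=n+m$. Fill $\lambda$ row by row with
$1,\dots,n$, and $\mu$ with $n+1,\dots,r$, to get tableaux $\fs$ and $\ft$.
Sorting the columns of $\fs$ and $\ft$ by decreasing length, with ties left in
order, gives a $\nu$-tableau $\fu$. The row and column stabilizers satisfy
\[
A:=R_\fu\ \supseteq\ B:=R_\fs R_\ft,\qquad C_\fu=C_\fs C_\ft .
\]
In $\Z\Sy_r$ put
\[
a=\sum_{\sigma\in A}\sigma,\qquad b=\sum_{\sigma\in B}\sigma,\qquad
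c=\sum_{\sigma\in C_\fu}\sgn(\sigma)\,\sigma .
\]
Then $Y=ac$ is the Young symmetrizer of $\fu$, and $X=bc$ is the product of
those of $\fs$ and $\ft$. Define
\[
XY=\sum_{\sigma}\gamma_\sigma\,\sigma,\qquad
\theta=\theta_{\lambda,\mu}=\gcd\{\gamma_\sigma:\sigma\in\Sy_r\}.
\]
Let $h_\nu$ be the product of the hook lengths of $\nu$.

Fix a prime $p$ and let $\OO=\Z_{(p)}$. Let $\Delta_\Z(\lambda)$ be the
integral Weyl module of $\GL_N$, with highest weight generator $\eta_\lambda$.
Subscripts $\OO$ and $\Q$ denote extension of scalars. The canonical map
\[
\iota:\Delta(\nu)\to\Delta(\lambda)\otimes\Delta(\mu)
\]
sends $\eta_\nu$ to $\eta_\lambda\otimes\eta_\mu$. In \cite{FLT}, a
\emph{splitting defined over $\OO$} is a morphism $\psi$ over $\OO$ that becomes
a left inverse of $\iota$ in characteristic $p$. Then $\psi\iota$ is a scalar
congruent to $1$ modulo $p$, hence a unit. So such a $\psi$ exists exactly when
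$\iota$ splits over $\OO$.

\begin{thm}\label{main}
The integer $\theta$ divides $h_\nu$. If $N\ge\ell(\lambda)+\ell(\mu)$, then
$\iota$ splits over $\Z_{(p)}$ if and only if $p\nmid h_\nu/\theta$. The ``if''
part holds for all $N\ge\ell(\nu)$.
\end{thm}

\subsection*{Previous results}
The case of two one-row partitions is due to Donkin \cite[\S4.8]{D}. Fang, Lim
and Tan proved the equivalence for $N\ge n+m$, and the ``if'' part in general
\cite[Theorem 3.8, Corollary 3.9]{FLT}. Their two other main theorems are
Theorems \ref{jantzen} and \ref{denom} below. I know of no other proofs of these
three results.

They also computed $\theta_{(1^n),(m)}$ and $\theta_{(k,l),(m)}$, the latter by
a count of several pages \cite[\S4]{FLT}. Their sequel \cite{FLT2} obtains these
values more quickly from seminormal forms and Garnir relations. It determines
$\theta_{\lambda,(m)}$ when $\lambda$ is a hook or has two rows, and when $m=1$
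(see also \cite{Ra,RH}). For other $\lambda$ and $m$ it gives reductions and
bounds.

\subsection*{What is new}
The main contribution is the proof of Theorem \ref{main} in
Section \ref{sec:main}.

The proof in \cite{FLT} passes to dual Weyl modules inside quotients of tensor
space, builds a section from auxiliary maps, and computes its normalization. It
then carries a gcd through a chain of lattices and rewrites it by an
anti-automorphism. Sufficiency uses a cyclic generator of tensor space, and a
truncation functor for small $N$.

None of these steps is needed here. We keep only the classical ingredients of
that proof: Young's identity, the standard basis theorem, and uniqueness of the
rational splitting. In our model $\iota$ is an inclusion and the splitting is
multiplication by $Y/h_\nu$. The same happens for Specht modules in
\cite[Proposition 3.11]{FLT}, which is proved separately there. The new step is
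formula \eqref{key}, which makes this description work on the integral Weyl
modules themselves. It gives both directions and the divisibility
$\theta\mid h_\nu$, and it lowers the bound on $N$ from the number of boxes to
the number of rows.

The later sections are not used in that proof. Section \ref{sec:comp} gives short
proofs of the other two main theorems of \cite{FLT}. Section \ref{sec:two}
computes $\theta_{(k,l),(m)}$ with one beta integral. Section \ref{sec:all}
extends the method to a formula for $\theta_{\lambda,(m)}$ for all $\lambda$ and
$m$, which appears to be new.

\section{Proof of the splitting criterion}\label{sec:main}

Let $v_1,\dots,v_N$ be the standard basis of $\Z^N$, and let
$V=(\Z^N)^{\otimes r}$. The group $\Sy_r$ acts on the right by place
permutations and commutes with $\GL_N$. Write $V^H$ for the vectors fixed by a
subgroup $H$. Let $v_\fu$ be the basis tensor with $v_i$ in the places listed in
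row $i$ of $\fu$.

We use two textbook facts about a single tableau, stated here for $\fu$.
\begin{itemize}
\item[(Y)] $Y^2=h_\nu Y$ (Young; see \cite[\S\S4.1--4.2]{FH}).
\item[(W)] $\Delta_\Z(\nu)=V^Ac=V\cap V_\Q Y$, with $\eta_\nu=v_\fu c$.
\end{itemize}
Fact (W) is the Carter--Lusztig standard basis theorem
(\cite[\S3]{CL}, \cite[\S\S5.3, 5.6]{G}). That theorem says that
$V\cap V_\Q Y$ is the Weyl module generated by $v_\fu c$, and that it has a
$\Z$-basis of vectors $xc$, where $x$ runs over the $A$-orbit sums of
semistandard basis tensors.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The inclusion.} Applying (W) to $\fs$ and $\ft$ gives
\[
M:=\Delta_\Z(\lambda)\otimes\Delta_\Z(\mu)=V^Bc\ \supseteq\ V^Ac=\Delta_\Z(\nu).
\]
This inclusion is $\iota$, because $v_\fu=v_\fs\otimes v_\ft$.

\emph{The rational splitting.} By (Y), the map $\pi(y)=yY/h_\nu$ is a
$\GL_N$-retraction of $M_\Q$ onto $\Delta_\Q(\nu)=V_\Q Y$. It is the only one:
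the difference of two retractions kills the $\nu$-weight space $\Q\eta_\nu$ of
$M_\Q$, so its image is a proper submodule of the irreducible module
$\Delta_\Q(\nu)$. Hence, by (W), $\iota$ splits over $\OO$ if and only if
$\pi(M)\subseteq V_\OO$.

\emph{The formula.} The coefficient $\gamma_\sigma$ of $\sigma$ in
$XY=b\cdot cY$ is the sum of the coefficients of $cY$ over the coset $B\sigma$.
For $x\in V^B$, the vector $x\sigma$ depends only on that coset. Grouping the
terms of $x\cdot cY$ by cosets therefore gives
\begin{equation}\label{key}
\pi(xc)=\sum_{B\sigma\in B\backslash\Sy_r}\frac{\gamma_\sigma}{h_\nu}\,x\sigma
\qquad(x\in V^B).
\end{equation}
Thus $\pi(M)\subseteq(\theta/h_\nu)V$. Since $\pi$ fixes $v_\fu c$, in which
$v_\fu$ has coefficient $1$, we get $\theta\mid h_\nu$. If
$p\nmid h_\nu/\theta$, the same inclusion shows that $\iota$ splits over $\OO$.

Conversely, let $N\ge\ell(\lambda)+\ell(\mu)$. Assign distinct vectors $v_i$ to
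the $\ell(\lambda)+\ell(\mu)$ rows of $\fs$ and $\ft$, and let $x$ be the
resulting basis tensor. Its stabilizer is exactly $B$, so the $x\sigma$ in
\eqref{key} are distinct basis tensors. If $\iota$ splits over $\OO$, then every
$\gamma_\sigma/h_\nu$ lies in $\OO$, and hence so does $\theta/h_\nu$.
\end{proof}

The bound on $N$ cannot be lowered in general. For $\lambda=(1,1)$, $\mu=(1)$
and $N=2$, the map $\iota$ is an isomorphism although $h_\nu/\theta=3$
\cite[Example 3.10]{FLT}.

For $N=r$, the $(1^r)$-weight space of $V$ is $\Z\Sy_r$. That of $M$ is
$\Z\Sy_rX$, and that of $\Delta_\Z(\nu)$ is the dual Specht lattice
\begin{equation}\label{pure}
S_\nu:=\Z\Sy_rY=\Z\Sy_r\cap\Q\Sy_rY .
\end{equation}

\begin{cor}[{\cite[Proposition 3.11]{FLT}}]
The inclusion $\OO\Sy_rY\subseteq\OO\Sy_rX$ splits if and only if
$p\nmid h_\nu/\theta$.
\end{cor}

\begin{proof}
By semisimplicity, a rational retraction is right multiplication by an element
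of $\Q\Sy_r$. It therefore extends to a $\GL_r$-retraction $V_\Q X\to V_\Q Y$,
and so equals $\pi$. Now use $\pi(X)=XY/h_\nu$ and \eqref{pure}.
\end{proof}

\section{The two companion theorems}\label{sec:comp}

\subsection*{Jantzen filtrations}
In this subsection $G$ is any split connected reductive group over $\Z$, the
weights $\lambda,\mu$ are dominant, and $\nu=\lambda+\mu$. We recall the
definitions from \cite[II.8]{J}. Let $U^\pm$ be the positive and negative parts
of the distribution algebra of $G$ over $\OO$. They are exchanged by the usual
anti-involution $\tau$. The module $\Delta_\OO(\lambda)=U^-\eta_\lambda$ carries
a symmetric form with $(ux,y)=(x,\tau(u)y)$ and $(\eta_\lambda,\eta_\lambda)=1$.
It is nondegenerate over $\Q$, and distinct weight spaces are orthogonal. The
Jantzen filtration is
\[
\Delta_\OO(\lambda)^i=\{x:(x,\Delta_\OO(\lambda))\subseteq p^i\OO\}.
\]

\begin{thm}[{\cite[Theorem 3.1]{FLT}}]\label{jantzen}
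Let $\psi$ split $\iota$ over $\OO$, and put $\varphi(x)=\psi(x\otimes\eta_\mu)$.
Then $\varphi$ is injective, and $x\in\Delta_\OO(\lambda)^i$ if and only if
$\varphi(x)\in\Delta_\OO(\nu)^i$.
\end{thm}

\begin{proof}
The map $\varphi$ shifts weights by $\mu$ and sends $\eta_\lambda$ to
$\eta_\nu$, so $(\varphi(y),\eta_\nu)=(y,\eta_\lambda)$ for all $y$. It commutes
with $U^+$, because $\eta_\mu$ is a highest weight vector. Hence for $u\in U^+$,
\[
(\varphi(x),\tau(u)\eta_\nu)=(\varphi(ux),\eta_\nu)=(ux,\eta_\lambda)
=(x,\tau(u)\eta_\lambda).
\]
So the ideals $(\varphi(x),\Delta_\OO(\nu))$ and $(x,\Delta_\OO(\lambda))$ of
$\OO$ are equal. Both claims follow.
\end{proof}

\subsection*{Seminormal denominators}
We return to partitions. In $S_\nu$ put $e_{\sigma\fu}=\sigma Y$. Each $e_\fv$
is fixed by $R_\fv$, and those with $\fv$ standard form a $\Z$-basis. For
distinct standard tableaux write $\fw\rhd\fv$ if, for every $k$, the shape
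occupied by $1,\dots,k$ in $\fw$ dominates the one in $\fv$. Young's seminormal
basis $(f_\fv)$ of $\Q S_\nu$ has the following standard properties
\cite[\S3.3]{M}.
\begin{itemize}
\item[(S1)] $f_\fv\in e_\fv+\sum_{\fw\rhd\fv}\Q e_\fw$.
\item[(S2)] Let $s_i=(i,i+1)$, and let $\rho$ be the content (column minus row)
of $i+1$ in $\fv$ minus that of $i$. Then
$s_if_\fv=\rho^{-1}f_\fv+\epsilon f_{s_i\fv}$, where $\epsilon$ is $0$, $1$ or
$1-\rho^{-2}$ according as $|\rho|=1$, $\rho\le-2$ or $\rho\ge2$.
\end{itemize}
The denominator $\den(f_\fv)$ is the least positive integer that multiplies
$f_\fv$ into $S_\nu$.

\begin{thm}[{\cite[Theorem 3.13]{FLT}}]\label{denom}
If the last column of $\lambda$ is no shorter than the first column of $\mu$,
then $\theta=h_\lambda h_\mu/\den(f_\fu)$. The splitting criterion then reads
$p\nmid h_\nu\den(f_\fu)/(h_\lambda h_\mu)$.
\end{thm}

\begin{proof}
Write $\fv|\fw$ for two tableaux placed side by side, so that $\fu=\fs|\ft$.
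Moving $\fw$ sideways does not change differences of contents. So by (S2),
$f_\fv\otimes f_\fw\mapsto f_{\fv|\fw}$ is an $\Sy_n\times\Sy_m$-map
$\Q S_\lambda\otimes\Q S_\mu\to\Q S_\nu$. Since $\fs$ and $\ft$ are maximal for
$\rhd$, it sends $e_\fs\otimes e_\ft$ to $f_\fu$. Thus (Y) gives
$Xf_\fu=h_\lambda h_\mu f_\fu$.

If $\fv\rhd\fu$, then for some $k$ the shape of $1,\dots,k$ in $\fv$ strictly
dominates the one in $\fu$. By the pigeonhole principle, two of these numbers
share a row of $\fv$ and a column of $\fu$, so $ce_\fv=0$. By (S1) it follows
that
\[
XY=Xe_\fu=Xf_\fu=h_\lambda h_\mu f_\fu .
\]
Since $e_\fu$ has coefficient $1$ in $f_\fu$, the vector $\den(f_\fu)f_\fu$ is
primitive in $S_\nu$. By \eqref{pure} it is also primitive in $\Z\Sy_r$, which
gives the value of $\theta$.
\end{proof}

\section{The two-row formula}\label{sec:two}

Let $\{\fu\}$ be the tabloid (row equivalence class) of $\fu$, and declare
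tabloids orthonormal. For $z\in\Z\Sy_r$, the coefficient of $\sigma$ in $za$ is
$\langle z\{\fu\},\sigma\{\fu\}\rangle$. Since $XY=(bc)ac$, this gives
\begin{equation}\label{pair}
\gamma_\sigma=\langle\, bc\{\fu\},\ \sigma c\{\fu\}\,\rangle .
\end{equation}

\begin{thm}[{\cite[Theorem 4.13]{FLT}}]\label{two}
We have
\[
\theta_{(k,l),(m)}=
\frac{(k+1)!\,l!\,m!}{\lcm\{k-l+1+j:0\le j\le\min(l,m)\}} .
\]
\end{thm}

\begin{proof}
Let $K$ be the numerator. Regard the entries of the two rows of $\fs$ as
variables $x_1,\dots,x_k$ and $y_1,\dots,y_l$, and those of $\ft$ as
$z_1,\dots,z_m$. Identify a tabloid with the product of its second row. Then
$c\{\fu\}=\prod_{j=1}^l(y_j-x_j)$. In $bc\{\fu\}$ no $z$ occurs, and a
squarefree monomial with $i$ of the $x$'s and $l-i$ of the $y$'s has coefficient
\[
(-1)^i\binom li\cdot i!\,(k-i)!\,i!\,(l-i)!\,m!
=K\int_0^1(q-1)^i\,q^{l-i}\,q^{k-l}\,dq .
\]
So \eqref{pair} gives $\gamma_\sigma=K\int_0^1P_\sigma(q)\,q^{k-l}\,dq$, where
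$P_\sigma$ is obtained from $\sigma c\{\fu\}$ by setting every $x$ to $q-1$,
every $y$ to $q$, and every $z$ to $0$.

Now $\sigma c\{\fu\}$ is an arbitrary product of $l$ differences in $2l$
distinct variables. A difference becomes constant unless it involves a $z$. So
$P_\sigma\in\Z[q]$ has degree at most $\min(l,m)$. Every $q^j$ in that range
occurs: take $j$ factors $y-z$ and $l-j$ factors $y-x$. Hence the
$\gamma_\sigma$ generate the same additive group as the numbers $K/(k-l+1+j)$.
\end{proof}

\section{An extension: arbitrary $\lambda$ and one-row $\mu$}\label{sec:all}

Let $\mu=(m)$ and $d=\ell(\lambda)$, and put
$\alpha_j=\lambda_1-\lambda_j+j-1$. Call an integer sequence
$\kappa_2\ge\dots\ge\kappa_d\ge0$ \emph{admissible} if
$0\le\lambda_j-\kappa_j\le m$ for $2\le j\le d$.

\begin{thm}\label{all}
Let $L$ be the least common multiple of the products
$\prod_{j=2}^d(\lambda_1-\kappa_j+j-1)$ over all admissible $\kappa$. Then
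\[
\theta_{\lambda,(m)}=\frac{h_\lambda\,m!\,\alpha_2\cdots\alpha_d}{L},
\qquad \den(f_\fu)=\frac{L}{\alpha_2\cdots\alpha_d}.
\]
\end{thm}

For $\lambda=(1^n)$ we have $L=n!$, which recovers $\theta=m!\,(n-1)!$ from
\cite[Proposition 4.1]{FLT}. The integral in the proof was suggested by the
product form of the coefficients of the Carter--Lusztig lowering operators
\cite{CL}; compare \cite{LM}.

\begin{proof}
\emph{Step 1: a functional on products of minors.}
Let $g=(g_{kl})$ be a generic $d\times(d+1)$ matrix. For a filling $T$ of $\nu$
with letters $1,\dots,d+1$, let $P_T$ be the product, over the columns
$(l_1,\dots,l_j)$ of $T$, of the minors of $g$ in rows $1,\dots,j$ and columns
$l_1,\dots,l_j$. Over $\Q$ the $P_T$ span the irreducible $\GL_{d+1}$-module of
highest weight $\nu$ \cite[Chapter 8]{F}. The lowering operators of $\GL_d$ are
\[
D_i=\sum_k g_{k,i+1}\,\partial_{ki}\qquad(1\le i<d),
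\qquad\text{where }\partial_{kl}=\partial/\partial g_{kl}.
\]
Let $W$ be the weight space of weight $(\lambda_1,\dots,\lambda_d,m)$. Let $W_i$
be the weight space with one more letter $i$ and one fewer letter $i+1$.
Restriction from $\GL_{d+1}$ to $\GL_d$ is multiplicity free, so
\begin{equation}\label{one}
\dim\Bigl(W\big/\sum_{i<d}D_iW_i\Bigr)\le1 .
\end{equation}

Give the letter $i$ to the entries in row $i$ of $\fs$, and the letter $d+1$ to
those of $\ft$. This turns $\sigma\fu$ into a filling $T(\sigma)$, and all
fillings of weight $(\lambda,m)$ arise in this way. Send a tabloid to the
monomial $g^\beta$, where $\beta_{kl}$ counts the entries of row $k$ with letter
$l$. Then $\sigma c\{\fu\}$ goes to $P_{T(\sigma)}$. The fibres of this map are
the $B$-orbits of tabloids, with stabilizers of order
$\beta!=\prod\beta_{kl}!$. So \eqref{pair} becomes
\[
\gamma_\sigma=(P_{T(1)},P_{T(\sigma)})
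\]
for the Fischer pairing $(g^\beta,g^{\beta'})=\beta!\,\delta_{\beta\beta'}$.
The polynomial $P_{T(1)}$ is $g_{1,d+1}^m$ times a product of leading principal
minors. It is killed by $\sum_kg_{ki}\partial_{k,i+1}$, the adjoint of $D_i$.
Hence the functional $(P_{T(1)},\cdot)$ vanishes on each $D_iW_i$.

Also $\gamma_1=h_\lambda m!$. Indeed, the part of $Y$ supported on
$\Sy_n\times\Sy_m$ is $X$, so $\gamma_1$ is the coefficient of $1$ in
$X^2=h_\lambda m!\,X$.

\smallskip
\emph{Step 2: the functional is an integral.}
Let $q_2,\dots,q_d$ be variables, and put $q_1=0$ and $t_i=1-q_i$. Let $g(q)$ be
the matrix whose $i$th row is $(0,\dots,0,1,t_i,\dots,t_i)$, with the $1$ in
place $i$. Define
\[
I(P)=\int_{[0,1]^{d-1}}P(g(q))\prod_{j=2}^d q_j^{\alpha_j-1}\,dq_j .
\]
We claim that $I(D_iP)=0$ for $P\in W_i$. Put $E_j=q_j\,\partial/\partial q_j$
for $j\ge2$, and $E_1=0$. At $g=g(q)$ we have
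\begin{align*}
D_iP&=(\lambda_i+1)P+\partial_{i+1,i}P-q_i\partial_{ii}P,\\
q_i\partial_{ii}P&=(q_i\lambda_i+t_iE_i)P,\\
\partial_{i+1,i}P&=-t_i\sum_{l>i}\partial_{i+1,l}P=t_i(E_{i+1}-\lambda_{i+1})P .
\end{align*}
The first line is Euler's identity for column $i$, since columns $i$ and $i+1$
of $g(q)$ differ only in rows $i$ and $i+1$. The second is Euler's identity for
row $i$, and is trivial for $i=1$. The third uses the invariance of $P$ under
adding multiples of row $i$ to row $i+1$, and then Euler's identity for row
$i+1$. With $Q=t_iP(g(q))$, the three lines combine to
\[
D_iP=(\alpha_{i+1}+E_{i+1})Q-(\alpha_i+E_i)Q ,
\]
where the last term is zero if $i=1$. For $j\ge2$,
\[
\int_0^1\bigl((\alpha_j+E_j)Q\bigr)\,q_j^{\alpha_j-1}\,dq_j=Q\big|_{q_j=1}.
\]
For $i\ge2$, the factor $t_i$ makes $Q$ vanish at $q_i=1$. At $q_{i+1}=1$, the
only nonzero entry in row $i+1$ of $g(q)$ lies in column $i+1$. Every monomial
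of $P$ has degree $\lambda_{i+1}$ in that row but only $\lambda_{i+1}-1$ in that
column, so $Q$ vanishes there too. This proves the claim.

Since $P_{T(1)}(g(q))=1$, Step 1 and \eqref{one} now give
\begin{equation}\label{int}
\gamma_\sigma=h_\lambda\,m!\,\alpha_2\cdots\alpha_d\;I(P_{T(\sigma)}).
\end{equation}

\smallskip
\emph{Step 3: the integrands.}
We show that the $P_T(g(q))$ with $T$ of weight $(\lambda,m)$ have the same
$\Z$-span as the monomials
$q^{\lambda-\kappa}=\prod_{j\ge2}q_j^{\lambda_j-\kappa_j}$ with $\kappa$
admissible.

In the first $j$ rows of $g(q)$, all columns after the $j$th are equal. So if
$P_T(g(q))\ne0$, each column of $T$ of length $j$ is of one of two kinds. Either
it consists of $1,\dots,j$ and contributes $\pm1$, or it arises from these by
replacing one letter $i\le j$ by some $l>j$. In the second case we say that it
has \emph{interval} $[i,j]$. By Cramer's rule and back substitution, it then
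contributes
\begin{equation}\label{minor}
\pm(1-q_i)\,q_{i+1}\cdots q_j .
\end{equation}

Let $T_0$ be the filling with the letter $k$ throughout row $k$. For each
$k\le d$, the filling $T$ has $m$ fewer letters $\le k$ than $T_0$. All
replacements increase a letter, so at most $m$ intervals contain $k$. Thus
$P_T(g(q))$ has degree at most $m$ in each variable. By \eqref{minor}, each of
its monomials is obtained by deleting boxes from the bottoms of columns of $\nu$
and recording $q_k$ for each box deleted in row $k\ge2$. The numbers $\kappa_k$
of boxes left in row $k$ are weakly decreasing, so $\kappa$ is admissible.

Conversely, let $\kappa$ be admissible. The skew diagram
$\nu/(\lambda_1,\kappa_2,\dots,\kappa_d)$ has at most $m$ consecutive boxes in
each row. Its first row has exactly $m$ boxes, all in columns of $\nu$ of length
one. Group the columns by their number modulo $m$. Within a group, the nonempty
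columns of the skew diagram occupy disjoint intervals of rows
\[
[i_0,j_0]=[1,1],\quad[i_1,j_1],\quad\dots,\quad[i_e,j_e],
\]
listed from the top. Put $i_{e+1}=d+1$. In the column of $T_0$ belonging to
$[i_k,j_k]$, replace the letter $i_k$ by $i_{k+1}$. The net effect in each group
is to trade one letter $1$ for one letter $d+1$, so the resulting filling $T$
has weight $(\lambda,m)$. By \eqref{minor}, $P_T(g(q))$ equals
$\pm q^{\lambda-\kappa}$ plus terms of lower degree, and these are admissible by
the previous paragraph. Induction on the degree shows that the two spans are
equal.

\smallskip
Finally, $q^{\lambda-\kappa}$ has integral
$\prod_{j\ge2}(\lambda_1-\kappa_j+j-1)^{-1}$ against the weight in $I$, and
these numbers generate $L^{-1}\Z$. So \eqref{int} gives the value of $\theta$,
and Theorem \ref{denom} gives that of $\den(f_\fu)$.
\end{proof}

\end{document}
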